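\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title{Euler characteristics and wild monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a three-point $G$-cover over a complete discretely valued field of
characteristic $0$ whose residue field is algebraically closed of
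characteristic $p$. Obus proved that if the $p$-Sylow subgroups of $G$ are
cyclic of order $p^n>1$ and $G$ has no central element of order $p$, then
$p^{n-1}$ kills the wild monodromy group of $f$. We give a short proof, based on
the Hurwitz formula and the Hasse--Arf theorem, that uses neither deformation
data nor auxiliary covers. It also shows that the wild monodromy group is abelian
and acts trivially on the base of the stable reduction.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

This paper gives an elementary proof of a theorem of Obus on the wild
ramification needed to put a three-point cover into stable form.

Let $K$ be a field of characteristic $0$, complete for a discrete valuation, with
algebraically closed residue field $k$ of characteristic $p>0$. Let
$f:Y\to X=\proj^1_K$ be a three-point $G$-cover. That is, $Y$ is a smooth,
projective, geometrically connected curve over $K$, the map $f$ is Galois with
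group $G$, and its branch points are $0$, $1$ and $\infty$. Mark $Y$ by the
ramification points. The marked curve acquires a stable model over a smallest
extension $K^{st}/K$, which is finite and Galois. The $p$-Sylow subgroup
$\Gamma_w$ of $\Gal(K^{st}/K)$ is the \emph{wild monodromy group} of $f$.

Raynaud studied $\Gamma_w$ when $p$ divides $|G|$ exactly once
(\cite[Th\'eor\`eme 4.2.10]{Ra99}). Obus extended his result as follows
(\cite[Theorem 1.1]{Ob12}).

\begin{theorem}[Obus]\label{Tmain}
Let $f$ be a three-point $G$-cover over $K$. If the $p$-Sylow subgroups of $G$
are cyclic of order $p^n>1$, and the center of $G$ has order prime to $p$, then
$\gamma^{p^{n-1}}=1$ for every $\gamma\in\Gamma_w$.
\end{theorem}

We prove a more precise statement. Let $\ol Y\to\ol X$ be the stable reduction of
$f$. The group $\Gamma_w$ acts faithfully on $\ol Y$. An irreducible component of
$\ol X$ is a \emph{$p^i$-component} if the generic inertia groups above it have
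order $p^i$, and is \emph{\'etale} if $i=0$.

\begin{theorem}\label{Tprecise}
Let $f$ be a three-point $G$-cover over $K$, where the $p$-Sylow subgroups of $G$
are cyclic of order $p^n>1$.
\begin{enumerate}
\item The group $\Gamma_w$ acts trivially on $\ol X$.
\item Above a $p^i$-component, $\Gamma_w$ acts through a cyclic group of order
dividing $p^{n-i}$.
\item If the center of $G$ has order prime to $p$, then $\Gamma_w$ acts trivially
above every \'etale component.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{Tmain} is immediate from (ii) and (iii). Part (ii) also shows that
$\Gamma_w$ is abelian, whatever the center of $G$. We make no assumption on $p$,
on the genus of $Y$, or on the branching indices, and good reduction is not a
separate case.
\end{remark}

As in \cite{Ra99} and \cite{Ob12}, the plan is to bound the tails of $\ol X$ by a
\emph{vanishing cycles formula}, and then to see that a $p$-group has little room
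to act. Raynaud proved his formula by means of an auxiliary cover, and Wewers
reproved it with deformation data (\cite[Corollary 1.11]{We03}). Obus extended
both methods to $n>1$ (\cite[\S3.1]{Ob09}, \cite[\S3]{Ob12}). We know of no other
route to Theorem \ref{Tmain} in the literature. Our proof is shorter for two
reasons.

First, all the vanishing cycles formulas we need are linear combinations of
Hurwitz formulas. For each $p$-subgroup $H\le G$, the Euler characteristic of
$Y/H$ can be computed on either fiber of a semistable model. This gives $n+1$
equations, and it remains only to invert a Gram matrix
(Theorem \ref{Tvancycles}).

Second, $\ol X$ has fewer than $p$ new $p^i$-tails for every $i$
(Proposition \ref{Ptails}), whereas \cite[Proposition 4.6]{Ob12} gives fewer than
$p^i$ for $i\ge1$. So $\Gamma_w$ cannot permute the tails, and there is no need
to balance its motion along $\ol X$ against its motion in the fibers. Our count
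needs no induction on $i$, no monotonicity of inertia groups along $\ol X$, and
no transfer theorem from group theory.

Several ideas are taken from the earlier proofs. The treatment of translations in
\S\ref{Sbase} goes back to \cite[\S1.1, \S4.2]{Ra99} and
\cite[Lemmas 5.5 and 5.6]{Ob12}. The truncated invariants $\sigma^\alpha$ and the
bound on their denominators are due to Obus
(\cite[Definition 2.18, Lemma 2.20]{Ob12}). Our Lemma \ref{Lside} extends his
Lemma 4.1, our count of tails is modeled on his count of $p$-tails, and
\S\ref{Sfibers} streamlines his Corollary 2.12 and Lemma 5.4. For certain covers
where the normalizer of a $p$-Sylow subgroup acts on it through an involution, he
showed that there is at most one new inseparable $p^i$-tail
(\cite[Lemma 8.28]{Ob13}). Characters of $G$ were used by Brewis and Wewers
\cite{BW09} to organize ramification data on similar trees. None of these results
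is assumed below. We rely only on classical ramification theory and on the general
facts about stable curves stated in \S\ref{Sstable}.

\subsection{Section-by-section summary}
The background is collected in \S\ref{Sbackground}. We prove the vanishing cycles
formulas in \S\ref{Svancycles} and use them to count tails in \S\ref{Stails}.
Theorems \ref{Tmain} and \ref{Tprecise} are proved in \S\ref{Swild}.

\subsection{Notation and conventions}
Throughout, $f$ and $G$ are as in Theorem \ref{Tprecise}. We fix a $p$-Sylow
subgroup of $G$ and write $P_j$ for its subgroup of order $p^j$, $0\le j\le n$.
Every subgroup of $G$ of order $p^j$ is conjugate to $P_j$. Normalizers and
centralizers are written $N_G(H)$ and $Z_G(H)$, and $G_y$ is the stabilizer of a
point $y$. ``Component'' means irreducible component unless we say otherwise.

A \emph{marked curve} is a proper nodal curve $Z$ over an algebraically closed
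field, possibly disconnected, with a finite set of smooth marked points. Its
\emph{special points} are its nodes and marked points. We put
\[
e(Z)=-2\chi(Z,\mc O_Z)+\#\{\text{marked points}\},
\]
which is $2g-2+r$ for a connected curve of genus $g$ with $r$ marked points. This
number is constant in flat families of marked curves. It is unchanged if we
normalize $Z$ and mark all points above the special points.

\section{Background material}\label{Sbackground}

\subsection{Groups with cyclic $p$-Sylow subgroups}

\begin{lemma}\label{Lorderp}
If a nontrivial $p$-subgroup $S\le G$ normalizes a subgroup $Q\le G$ of order
$p$, then $Q$ is the unique subgroup of order $p$ of $S$.
\end{lemma}

\begin{proof}
The product $QS$ is a $p$-subgroup of $G$, hence cyclic.
\end{proof}

\begin{lemma}\label{Lgram}
The matrix $\bigl(|P_i\backslash G/P_j|\bigr)_{0\le i,j\le n}$ is invertible over
$\rats$.
\end{lemma}

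\begin{proof}
It is the Gram matrix of the permutation characters $\pi_i$ of $G$ on $G/P_i$.
These are linearly independent: on a generator of $P_j$, the character $\pi_j$ is
nonzero, while $\pi_i$ vanishes for $i<j$.
\end{proof}

\subsection{Wild ramification}
We use the ramification filtrations and Herbrand functions $\varphi$ of
\cite[IV]{Se79}. The lower numbering is compatible with subgroups, the upper
numbering is compatible with quotients, and
$\varphi_{M/F_0}=\varphi_{F/F_0}\circ\varphi_{M/F}$ when $M\supseteq F$ are both
Galois over $F_0$. In particular, $\varphi_{F/F_0}$ carries upper jumps of $M/F$
to upper jumps of $M/F_0$.

\begin{lemma}\label{Lhassearf}
Let $M$ be a finite Galois extension of $F\cong k((t))$ with group $J$. If the
$p$-Sylow subgroup $S$ of $J$ is abelian, then the upper jumps of $M/F$ lie in
$\frac1m\ints$, where $m=[J:Z_J(S)]$ is prime to $p$.
\end{lemma}

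\begin{proof}
Write $J=S\rtimes C$ with $C$ cyclic. The subgroup $C\cap Z_J(S)$ is central, and
dividing by it does not change the positive upper jumps, so we may assume
$|C|=m$. The upper jumps of $M/M^S$ are integers by the Hasse--Arf theorem. The
positive upper jumps of $M/F$ are their images under $\varphi_{M^S/F}(u)=u/m$.
\end{proof}

\begin{lemma}[Hurwitz formula]\label{Lhurwitz}
Let $Z\to\proj^1_k$ be a finite separable map of degree $N$ from a smooth,
possibly disconnected curve, \'etale outside a finite set
$\Sigma\subset\proj^1_k$. Mark $Z$ by the preimage of $\Sigma$. For $x\in\Sigma$
and $u>0$, let $N_x(u)$ be the number of orbits of the $u$th upper ramification
group at $x$ on the geometric generic fiber. Then
\[
e(Z)=-2N+\sum_{x\in\Sigma}\Bigl(N+\int_0^\infty\bigl(N-N_x(u)\bigr)\,du\Bigr).
\]
\end{lemma}

\begin{proof}
Let $J_0\supseteq J_1\supseteq\cdots$ be the lower ramification groups above $x$
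in a Galois closure. The valuation of the discriminant at $x$ is the Artin
conductor of the permutation representation on the generic fiber
(\cite[VI, \S2]{Se79}), namely
\[
\sum_{i\ge0}\frac{|J_i|}{|J_0|}\bigl(N-\#\{\text{orbits of }J_i\}\bigr).
\]
The term $i=0$ is $N$ minus the number of points of $Z$ above $x$, and the other
terms add up to the integral. Finally, $-2\chi(Z,\mc O_Z)$ is $-2N$ plus the
degree of the discriminant.
\end{proof}

\subsection{Stable reduction}\label{Sstable}
For $H\le G$, mark $Y/H$ by the geometric points above $0$, $1$ and $\infty$. The
Hurwitz formula in characteristic $0$ gives
\begin{equation}\label{Egeneric}
e(Y/H)=[G:H].
\end{equation}
In particular $e(Y)>0$. So the marked curve $Y$ has a unique stable model $\mc Y$
over the valuation ring $R$ of some finite Galois extension $L/K$ (\cite{DM69},
\cite{Kn83}). Its special fiber $\ol Y$ is a connected marked curve, on which the
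marked points of $Y$ remain distinct. By uniqueness, $G\times\Gal(L/K)$ acts on
$\mc Y$, and it acts on $\ol Y$ by $k$-automorphisms. For a component $V$ of
$\ol Y$, let $D_V\le G$ be its stabilizer, and let $I_V\le D_V$ be the subgroup
acting trivially on $V$.

The following facts are standard and hold for any finite group $G$. We give
references and recall the reasons.

\begin{prop}\label{Pstandard}\leavevmode
\begin{enumerate}
\item The kernel of the action of $\Gal(L/K)$ on $\ol Y$ is $\Gal(L/K^{st})$.
\item For $H\le G$, the quotient $\mc Y/H$ is a semistable model of $Y_L/H$.
Smooth points of $\ol Y$ map to smooth points of its special fiber, and nodes map
to nodes.
\item Each $I_V$ is a $p$-group, and $G_y=I_V$ for every closed point $y\in V$
that is not special.
\end{enumerate}
\end{prop}

\begin{proof}
(i) (Cf.\ \cite[Proposition 2.2.2]{Ra99}.) The group $\Gal(L/K^{st})$ acts
trivially because the residue field does not change. Conversely, let $\Delta$ be
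the kernel. The homomorphism from the universal deformation ring of the stable
marked curve $\ol Y$ to $R$ that classifies $\mc Y$ is $\Delta$-invariant, so
$\mc Y$ comes from a stable marked curve over $R^\Delta$. The resulting
semilinear action of $\Delta$ on $\mc Y$ is the given one, since both are trivial
on $\ol Y$, which has no infinitesimal automorphisms. So $Y$ has a stable model
over $L^\Delta$.

(ii) For semistability and the assertion on smooth points, see
\cite[Appendice]{Ra90} or \cite[Proposition 10.3.48]{Li02}. A node maps to a node
unless some $g\in H$ fixes it and exchanges its branches. In that case, write the
complete local ring at the node as $R[[s,t]]/(st-c)$. The element $g^*s-s$ is a
nonunit that is nonzero on both branches, so it has a zero on the generic fiber.
As $s$ is a coordinate on this annulus, the zero is fixed by $g$. It is thus a
marked point specializing to a node, which is impossible.

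(iii) (Cf.\ \cite[Proposition 2.4.11]{Ra99}.) The local ring of $\mc Y$ at the
generic point of $V$ has a $G$-invariant uniformizer, so its inertia group $I_V$
is a $p$-group. Let $A=\hat{\mc O}_{\mc Y,y}$. The extension $A^{I_V}/A^{G_y}$ is
unramified in codimension one, and both rings are regular by (ii). By purity of
the branch locus it is \'etale, hence trivial.
\end{proof}

Let $\ol X$ be the special fiber of $\mc Y/G$. It is a tree of projective lines
with three marked points, each fixed by $\Gal(L/K)$. By (ii), the two branches at
a node of $\ol Y$ lie above different components of $\ol X$. Hence every component
$V$ of $\ol Y$ is smooth. We mark $V$ by the special points of $\ol Y$ lying on
it, so that stability means $e(V)>0$. It also follows that
\begin{equation}\label{Estab}
I_V\le G_y\le D_V\qquad\text{for every }y\in V.
\end{equation}

Let $W$ be a component of $\ol X$. We write $\Sigma_W$ for the set of special
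points of $\ol X$ on $W$, and $\ol Y_W$ for the union of the components $V$ above
$W$. These are disjoint, and $G$ permutes them transitively. Define $i(W)$ by
$|I_V|=p^{i(W)}$. We call $W$ and $V$ \emph{\'etale} if $i(W)=0$ and
\emph{inseparable} otherwise. The map $\ol Y_W/G=V/D_V\to W$ is purely
inseparable, so it is a bijection between projective lines. From now on we give
$W$ the curve structure of $V/D_V$. Then $V\to W$ is Galois with group $D_V/I_V$,
and it is \'etale outside $\Sigma_W$ by (iii).

For inseparable $V$, let $Q_V$ be the subgroup of order $p$ of $I_V$. It is
normal in $D_V$. If $V$ meets another inseparable component $V'$, then
$I_{V'}\le D_V$ by \eqref{Estab}, so Lemma \ref{Lorderp} gives
\begin{equation}\label{Eadjacent}
Q_V=Q_{V'}.
\end{equation}

\section{Euler characteristics and vanishing cycles formulas}\label{Svancycles}

\subsection{Ramification invariants}
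Let $W$ be a component of $\ol X$ and let $x\in\Sigma_W$. Choose $V$ above $W$ and
$y\in V$ above $x$. The inertia group of $V\to W$ at $y$ is $G_y/I_V$. For $u>0$,
the preimage in $G_y$ of its $u$th upper ramification group is a $p$-group, whose
order we call $p^{j_{W,x}(u)}$. The step function $j_{W,x}$ is independent of the
choices, nonincreasing, and equal to $i(W)$ for large $u$.

\begin{definition}
For an integer $\alpha\ge i(W)$, let $\sigma^\alpha_{W,x}$ be the length of the
interval $\{u>0: j_{W,x}(u)>\alpha\}$. It is either $0$ or an upper jump of
$V\to W$ at $y$. Set
\[
w_\alpha(W)=-2+\sum_{x\in\Sigma_W}\bigl(1+\sigma^\alpha_{W,x}\bigr).
\]
The \emph{weight} of $W$ is $w(W)=w_{i(W)}(W)$.
\end{definition}

\begin{lemma}\label{Lsigma}\leavevmode
\begin{enumerate}
\item We have $\sigma^\alpha_{W,x}\in\frac1{p-1}\ints$. If $G_y$ centralizes some
subgroup of $G$ of order $p$, then $\sigma^\alpha_{W,x}\in\ints$.
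\item If $W$ meets a component $W'$ at $x$ and $i(W')>\alpha$, then
$\sigma^\alpha_{W,x}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the preimage in $G_y$ of the wild inertia group. It is the unique
$p$-Sylow subgroup of $G_y$.

(i) If $S=1$, then $\sigma^\alpha_{W,x}=0$. Otherwise $G_y/Z_{G_y}(S)$ is a
prime-to-$p$ group of automorphisms of the cyclic $p$-group $S$, so it acts
faithfully on the subgroup of order $p$ of $S$. Its order therefore divides $p-1$.
Under the extra hypothesis it is trivial, by Lemma \ref{Lorderp}. Now apply
Lemma \ref{Lhassearf} to $G_y/I_V$.

(ii) By \eqref{Estab}, $S$ contains $I_{V'}$, where $V'$ is the other component
through $y$. So $j_{W,x}(u)>\alpha$ for small $u$.
\end{proof}

\subsection{Vanishing cycles formulas}

\begin{theorem}\label{Tvancycles}
Every component of $\ol X$ has positive weight, and for $0\le\alpha\le n$,
\begin{equation}\label{Evancycles}
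\sum_{W:\ i(W)\le\alpha}w_\alpha(W)=1.
\end{equation}
\end{theorem}

\begin{proof}
For $a=(a_0,\dots,a_n)\in\rats^{n+1}$ and a component $W$ with $i=i(W)$, put
\[
E_W(a)=-2a_i+\sum_{x\in\Sigma_W}
\Bigl(a_i+\int_0^\infty\bigl(a_i-a_{j_{W,x}(u)}\bigr)\,du\Bigr).
\]
This is linear in $a$.

Let $H\le G$ and take $a_j=|H\backslash G/P_j|$. The geometric generic fiber of
$\ol Y_W/H\to W$ is $H\backslash G/I_V$, with $D_V$ acting by right
multiplication. A subgroup of $D_V$ of order $p^j$ containing $I_V$ has $a_j$
orbits on it, being conjugate to $P_j$. So Lemma \ref{Lhurwitz} gives
\begin{equation}\label{Elocal}
e(\ol Y_W/H)=E_W(a).
\end{equation}
The disjoint union of the curves $\ol Y_W/H$ maps bijectively and purely
inseparably onto the normalization of the special fiber of $\mc Y/H$. This map
preserves genera. By Proposition \ref{Pstandard}(ii), it matches the marked points
with the points above the special points. Hence $\sum_We(\ol Y_W/H)=e(Y/H)$, and
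by \eqref{Egeneric},
\begin{equation}\label{Elinear}
\sum_WE_W(a)=a_0.
\end{equation}

By Lemma \ref{Lgram}, the vectors $a$ obtained from $H=P_0,\dots,P_n$ span
$\rats^{n+1}$. Thus \eqref{Elinear} holds for \emph{every} $a$. Take $a_j=1$ for
$j\le\alpha$ and $a_j=0$ for $j>\alpha$. Then $E_W(a)=w_\alpha(W)$ if
$i(W)\le\alpha$, and $E_W(a)=0$ otherwise. This proves \eqref{Evancycles}.

For positivity, take $H=1$ in \eqref{Elocal}. The integrand at $x$ is at most
$a_i$ and vanishes for $u>\sigma^i_{W,x}$. So $a_i\,w(W)\ge e(\ol Y_W)$, which is
positive by stability.
\end{proof}

\begin{remark}
When $f$ has bad reduction, the \'etale components are known to be leaves of the
tree $\ol X$, and the case $\alpha=0$ of \eqref{Evancycles} is
\cite[Corollary 3.15]{Ob12}. The cases $\alpha>0$ take the place of
\cite[Proposition 3.17]{Ob12}.
\end{remark}

\section{Tails of the stable reduction}\label{Stails}

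A \emph{new tail} is a component $T$ of $\ol X$ with exactly one special point,
necessarily a node. It is a \emph{new $p^\alpha$-tail} if $i(T)=\alpha$. Each node
cuts the tree $\ol X$ into two subtrees, which we call its \emph{sides}.

\begin{lemma}\label{Lside}
Let $C$ be a side of a node $x$, and let $W$ be the component of $C$ through $x$.
If $C$ contains no marked point and no \'etale component, then
$\sigma^\alpha_{W,x}\in\ints$ for all $\alpha\ge i(W)$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lsigma}(i), it suffices to show that $D_V$ centralizes $Q_V$ for
each $V$ above $W$. We use induction on the number of components of $C$.
Conjugation gives a character $D_V/I_V\to\Aut(Q_V)=\FF_p^\times$, and hence a
connected tame cyclic cover of $W$, \'etale outside $\Sigma_W$. Any $x'\ne x$ in
$\Sigma_W$ is a node, one of whose sides is properly contained in $C$. Let
$y'\in V$ lie above $x'$, and let $V'$ be the other component through $y'$. By
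induction, $G_{y'}\le D_{V'}$ centralizes $Q_{V'}$, which equals $Q_V$ by
\eqref{Eadjacent}. So our cover is unramified at $x'$. A tame cover of $\proj^1$
with at most one branch point is trivial, so the character is trivial.
\end{proof}

\begin{prop}\label{Ptails}\leavevmode
\begin{enumerate}
\item The weights of the \'etale components are positive elements of
$\frac1{p-1}\ints$ with sum $1$.
\item For $1\le\alpha\le n$, the weights of the new $p^\alpha$-tails are positive
integers with sum less than $p$.
\end{enumerate}
In particular, for each $\alpha\ge0$ there are fewer than $p$ new
$p^\alpha$-tails, and the weight of each is a $p$-adic unit.
\end{prop}

\begin{proof}
Part (i) follows from Theorem \ref{Tvancycles} with $\alpha=0$ and
Lemma \ref{Lsigma}(i). It shows that there are at most $p-1$ \'etale components.

In (ii), the weights are positive by Theorem \ref{Tvancycles} and integral by
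Lemma \ref{Lside}. Let $U$ be the union of those components $W$ with
$i(W)\le\alpha$ that are not new $p^\alpha$-tails. By \eqref{Evancycles}, we must
show that
\begin{equation}\label{Erest}
\sum_{W\subseteq U}w_\alpha(W)>-(p-1).
\end{equation}
Let $C$ be a connected component of $U$. Let $\partial C$ be the set of pairs
$(W,x)$ where $W$ is a component of $C$, and $x\in W$ is either marked or lies on
a component outside $C$. Since $C$ is a tree and all $\sigma^\alpha_{W,x}$ are
nonnegative,
\[
w_\alpha(C):=\sum_{W\subseteq C}w_\alpha(W)\ \ge\
-2+\sum_{(W,x)\in\partial C}\bigl(1+\sigma^\alpha_{W,x}\bigr).
\]

Suppose $w_\alpha(C)<0$. Then $|\partial C|\le1$. As $\ol X$ is connected and has
three marked points, it follows that $\partial C=\{(W,x)\}$, where $x$ is a node
and $C$ is a side of $x$ without marked points. The other side of $x$ contains the
marked points, so the other component $W'$ through $x$ is not a new tail. As
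$W'\not\subseteq U$, we get $i(W')>\alpha$. By Lemma \ref{Lsigma}(ii),
\[
-1<\sigma^\alpha_{W,x}-1\le w_\alpha(C)<0 .
\]
So $\sigma^\alpha_{W,x}$ is not an integer, and $C$ contains an \'etale component
by Lemma \ref{Lside}.

Thus at most $p-1$ of the numbers $w_\alpha(C)$ are negative, and each of those is
greater than $-1$. This proves \eqref{Erest}.
\end{proof}

\section{Wild monodromy}\label{Swild}

\subsection{The action on the base}\label{Sbase}

\begin{prop}\label{Pbase}
Every $\gamma\in\Gamma_w$ acts trivially on $\ol X$.
\end{prop}

\begin{proof}
Since $\gamma$ commutes with $G$, it permutes the new $p^\alpha$-tails for each
$\alpha$. There are fewer than $p$ of them, so it preserves each one. Every other
leaf of the tree $\ol X$ contains a marked point, and is preserved as well. Hence
$\gamma$ preserves every component and fixes every special point. A nontrivial
automorphism of $\proj^1_k$ of $p$-power order is conjugate to $t\mapsto t+1$,
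which has only one fixed point. So $\gamma$ is trivial on every component that is
not a new tail.

Suppose $\gamma$ acts as $t\mapsto t+1$ on a new tail $T$, whose node $x$ is then
$t=\infty$. Choose $V$ above $T$ and $y\in V$ above $x$, and let $A$ be the
stabilizer of $y$ in $G\times\langle\gamma\rangle$. It preserves $V$, which is the
only component above $T$ through $y$. It surjects onto $\langle\gamma\rangle$ with
kernel $G_y$, because $G$ is transitive on the fiber above $x$. Let $M$ be the
completion of $k(V)$ at $y$, and put
\[
F=M^{G_y}=k((1/t)),\qquad F_0=M^A=F^{\langle\gamma\rangle}.
\]
The extension $F/F_0$ has degree $p$. Its jump is $1$, since $1/(t+1)-1/t$
vanishes to order $2$ at $\infty$. Therefore $\varphi_{F/F_0}(u)=1+(u-1)/p$ for
$u\ge1$.

Now $1+w(T)=\sigma^{i(T)}_{T,x}$ is an upper jump of $M/F$, and $w(T)>0$. So
$1+w(T)/p$ is an upper jump of $M/F_0$. The group $\Gal(M/F_0)$ is a subquotient
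of $G\times\langle\gamma\rangle$, so its $p$-Sylow subgroup is abelian. By
Lemma \ref{Lhassearf}, the denominator of $w(T)/p$ is prime to $p$. But $w(T)$ is
a $p$-adic unit by Proposition \ref{Ptails}, a contradiction.
\end{proof}

\subsection{The action above the \'etale components}\label{Sfibers}

\begin{prop}\label{Pcentral}
If some $\gamma\in\Gamma_w$ acts nontrivially on $\ol Y_W$ for an \'etale
component $W$, then $G$ has a central subgroup of order $p$.
\end{prop}

\begin{proof}
Let $V$ lie above $W$. By Proposition \ref{Pbase}, $\gamma$ agrees at each point
of $V$ with some element of $G$. One element $z_V$ serves for infinitely many
points, hence for all of $V$, and it is unique because $I_V=1$. As $\gamma$
commutes with $G$, we have
\[
z_{gV}=gz_Vg^{-1}\quad(g\in G),\qquad \gamma^r|_V=z_V^r|_V\quad(r\ge1).
\]
So the elements $z_V$ are all conjugate, nontrivial and of $p$-power order, and
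$D_V$ centralizes $z_V$. Let $Q_V$ be the subgroup of order $p$ of
$\langle z_V\rangle$. By Lemma \ref{Lsigma}(i), $w(W)$ is an integer. By
Proposition \ref{Ptails}(i), $W$ is then the only \'etale component of $\ol X$.

Every component $V$ of $\ol Y$ now carries a group $Q_V$ of order $p$ normalized
by $D_V$. If two components $V$ and $V'$ meet, they lie above different components
of $\ol X$, so one of them, say $V'$, is inseparable. Then $I_{V'}\le D_V$ by
\eqref{Estab}, and $Q_V=Q_{V'}$ by Lemma \ref{Lorderp}. Since $\ol Y$ is
connected, all the $Q_V$ are equal to a single group $Q$.

Let $b$ be a ramification point of $f$, specializing to $y\in V$. The marked
points have distinct specializations, so $G_y$ equals the cyclic group $G_b$. If
$V$ is inseparable, then $Q\le I_V\le G_b$. If $V$ is \'etale, then
$G_b\le D_V\le Z_G(Q)$. In both cases $G_b$ centralizes $Q$. The groups $G_b$
generate $G$, because $\proj^1_{\ol K}$ is simply connected. So $Q$ is central.
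\end{proof}

\subsection{Proof of Theorems \ref{Tmain} and \ref{Tprecise}}
Parts (i) and (iii) of Theorem \ref{Tprecise} are Propositions \ref{Pbase} and
\ref{Pcentral}. For (ii), let $W$ be a $p^i$-component and let $V$ lie above it.
By (i), $\Gamma_w$ acts on $\ol Y_W$ by automorphisms over $W$ that commute with
$G$. Such an automorphism is determined by its effect on the geometric generic
fiber, which is the $G$-set $G/I_V$. The automorphism group of this $G$-set is
$N_G(I_V)/I_V$, whose $p$-subgroups are cyclic of order dividing $p^{n-i}$. This
proves (ii).

Finally, suppose the center of $G$ has order prime to $p$, and let
$\gamma\in\Gamma_w$. Then $\gamma^{p^{n-1}}$ acts trivially above the inseparable
components by (ii), and above the \'etale components by (iii). By
Proposition \ref{Pstandard}(i), $\gamma^{p^{n-1}}=1$. \qed

\end{document}
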